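\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{state}{Theorem}
\renewcommand{\thestate}{\Alph{state}}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ai}{\mathfrak{a}}
\newcommand{\bi}{\mathfrak{b}}
\newcommand{\ci}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\tleg}[2]{\big(\tfrac{#1}{#2}\big)}
\newcommand{\hs}[2]{\langle #1,#2\rangle}
\newcommand{\vv}{\mathbf{v}}
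\newcommand{\ww}{\mathbf{w}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\res}{Res}

\title[The second moment of $r$-th order Hecke $L$-functions]{On the second moment of Hecke $L$-functions of $r$-th order characters: a proof by unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the asymptotic formula of Diaconu, Ion, Pa\c sol and Popa for the twisted second moment of $r$-th order Hecke $L$-functions in the square-free family. We obtain the error term $O(X^{5/6+\eps})$ for every $r\ge3$, which improves the known results for $r\ge 4$. The proof needs no large sieve, and no analytic continuation of Kubota's series or of a multiple Dirichlet series. They are replaced by one mean square bound for sums of Gauss sums, proved by unfolding an incomplete Eisenstein series.
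\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of results}
We give a new proof of the main theorem of Diaconu, Ion, Pa\c sol and Popa \cite[Theorem A]{DIPP}, and of its twisted form. Apart from general facts about number fields, the arithmetic inputs are the power reciprocity law and the functional equation of Hecke $L$-functions. The argument is the same for all $r\ge 3$, and its error exponent does not depend on $r$.

\begin{para}
Fix $r\ge3$ and a number field $F$ containing the $2r$-th roots of unity. Let $S=S_\infty\cup S_f$ be a finite set of places which contains the archimedean places and the places ramified over $\Q$ (hence those dividing $r$), and for which the ring of $S$-integers is principal. Write $I(S)$ for the set of nonzero integral ideals prime to $S_f$, $|\ai|$ for the norm of $\ai$, and $q_v$ for the norm of a finite place $v$. To each $\ai\in I(S)$ is attached the Fisher--Friedberg character $\chi_\ai$, which we recall in \S\ref{par:FF}. A superscript $S$ on an $L$-function means that its Euler factors at $S$ are removed. We put
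\[
\Rc=\res_{s=1}\zeta_F^S(s),\qquad P_r(x)=1+x^2-x^4+x^r(1-x^2+x^4).
\]
Finally, fix a smooth function $W$ with compact support in $(1,2)$ and $0\le W\le1$, and let $\widehat W$ be its Mellin transform.

\begin{state}\label{thm:A}
For $X\ge2$ and every $\eps>0$, we have
\[
\sum_{\ai\in I(S)}\mu^2(\ai)\big|L^S(\tfrac12,\chi_\ai)\big|^2W\big(\tfrac{|\ai|}{X}\big)=XR_W(\log X)+O\big(X^{5/6+\eps}\big),
\]
where $R_W$ is an explicit linear polynomial with leading coefficient
\[
c_W=\widehat W(1)\,\zeta_F^S(r/2)\,\Rc^2\prod_{v\notin S}(1-q_v^{-1})P_r\big(q_v^{-1/2}\big).
\]
\end{state}

In \cite{DIPP} the error term is $O(X^{\delta_r+\eps})$, with $\delta_3=\frac56$ and $\delta_r=\frac{2r+1}{2r+2}$ for $r\ge4$. Thus Theorem~\ref{thm:A} recovers that result for $r=3$ and sharpens it for $r\ge4$.
\end{para}

\begin{para}
Theorem~\ref{thm:A} is the case $\bi=(1)$ of the following statement.

\begin{state}\label{thm:B}
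Let $\bi\in I(S)$ be $r$-th power-free, and let $\rad\bi$ be the product of its prime divisors. For $X\ge 2$ and every $\eps>0$, we have, uniformly in $\bi$,
\[
\sum_{\ai\in I(S)}\mu^2(\ai)\big|L^S(\tfrac12,\chi_\ai)\big|^2\chi_\ai(\bi)W\big(\tfrac{|\ai|}{X}\big)=XR_{W,\bi}(\log X)+O\big(X^{5/6+\eps}|\rad\bi|^{1/3+\eps}\big).
\]
Here $R_{W,\bi}$ is the linear polynomial \eqref{eq:R}, with leading coefficient
\[
c_W\prod_{\ord_v(\bi)>0}\frac{q_v^{-\ord_v(\bi)/2}+q_v^{-(r-\ord_v(\bi))/2}}{P_r\big(q_v^{-1/2}\big)}.
\]
\end{state}

The corresponding exponent of $|\rad\bi|$ in \cite[\S10]{DIPP} is $(r-\frac12)(1-\delta_r)$, which exceeds $\frac13$ for every $r\ge 3$.
\end{para}

\begin{rem}
The paper \cite{DIPP} also treats the first moment, the $r$-th power-free family, and the non-vanishing of central values. We do not consider those results here.
\end{rem}

\subsection{Prior and related developments}
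Soundararajan \cite{S00} evaluated the twisted second moment in the quadratic family, using an approximate functional equation followed by Poisson summation. For $r\ge3$ this leads to sums of Gauss sums, which have been handled through the analytic continuation of Kubota's Dirichlet series \cite{BB06}. In this way Diaconu \cite{Di04} obtained the second moment over all ideals, with correction factors.

The square-free family was first treated by David, de Faveri, Dunn and Stucky \cite{DFDS} for $r=3$ over $\Q(\sqrt{-3})$, then by Castillo, de Faveri and Dunn \cite{CFD} for $r=4$ over $\Q(\sqrt{-1})$, and in general in \cite{DIPP}. All three proofs combine Kubota's series with the large sieve for $r$-th order characters \cite{BGL}. In addition, \cite{DFDS} uses Patterson's evaluation of the cubic theta function, and \cite{DIPP} uses the functional equations of a triple Dirichlet series.

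More recently, de Faveri \cite[Theorems 1.3 and 1.4]{dF} proved stronger large sieve and moment bounds and combined them with the method of \cite{DIPP}. He obtained the error exponents $\frac{56}{65}$ for $r=4$ and $1-\frac{r-1}{2(r+1)(r-2)}$ for $r\ge5$, all larger than $\frac56$. For $r=3$ he went beyond Theorem~\ref{thm:A}, extracting a secondary term $X^{5/6}Q_W(\log X)$ with error $O(X^{3/4+\eps})$. Hong \cite{Hong} showed that this term is nonzero over $\Q(\sqrt{-3})$, so the exponent $\frac56$ cannot be lowered for $r=3$.

\subsection{The overall strategy of the proof}
We extend $|L^S(\frac12,\chi_a)|^2$ from square-free $a$ to all $a$ as the central value of an Euler product $Z(a,u)$. Its Dirichlet coefficients $C_a(m,n)$ are periodic in $a$, and their Fourier transform is a product of two Gauss sums, with no coprimality condition on $m$ and $n$. After Poisson summation and the Cauchy--Schwarz inequality, the error term is therefore controlled by the mean square over $k$ of smooth sums $\sum_m\psi(m)G(k,m)$ of Gauss sums.

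These sums are Fourier coefficients of an incomplete Eisenstein series, so their mean square is bounded in terms of its $L^2$-norm. Unfolding expresses the norm through \emph{complete} character sums, most of which vanish. This gives Proposition~\ref{prop:ms}, which is uniform in the modulus of $\psi$.

Finally, we sieve by the exact square-full part $f$ of $a$. The error term for a given $f$ is about $|\rad f|^{2/3}(X/|f|)^{5/6}$. Summing this over \emph{all} square-full $f$ costs only a logarithm, so no tail is left for a large sieve to handle.

Several ingredients are adapted from earlier work. The outline is that of \cite{S00,DFDS,CFD}. The factors of $Z(a,u)$ are the correction factors of \cite{Di04} and \cite[\S5]{DIPP}, and Lemma~\ref{lem:series} is a form of the Rankin--Selberg identity behind them. The sieve is in the spirit of \cite{Young,DW,DIPP}. Lemma~\ref{lem:kubota} is a version of Kubota's theorem \cite{Kub} that the residue symbol defines a character of a congruence subgroup. The unfolding is classical, and we use it in the form familiar from the variance of lattice point counts \cite{Sch}. The passage from a horocycle to the whole quotient follows the standard bound for Fourier coefficients, as in \cite[Lemma 2.10 and Theorem 3.2]{Iw}. Mean square bounds for Kubota's series at a fixed level were proved for $r=3$ in \cite{DFDS} and for $r=4$ in \cite{FDH}, in both cases using its analytic continuation. What appears to be new is the direct bound, uniform in the level, and the fact that it suffices for the whole sieve. Nothing from \cite{DIPP} is assumed below.

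\section{Notation and definitions}

Implied constants may depend on $F$, $r$, $S$, $W$, $\eps$ and the fixed choices made in this section. The value of $\eps>0$ may change from line to line.

\subsection{The ring of $S$-integers}

\begin{para}
Let $A$ be the ring of $S$-integers. We identify $I(S)$ with the set of nonzero ideals of $A$, and represent ideals by generators. Sums over $(m)$ or over divisors run over nonzero ideals, while sums over $m\in A$ run over elements. The letter $p$ denotes a prime of $A$, and $q$ its norm. For $a\ne0$ we choose $a_0$ to be $r$-th power-free with $a/a_0$ the $r$-th power of an element of $A$, and we put $a_1=\rad a_0$. As usual, $\omega(a)$ is the number of prime divisors of $a$, and $\varphi(a)=\#(A/aA)^\times$. A character modulo $l$ is a character of $(A/lA)^\times$, extended by zero. We write $\zeta^{(l)}(s)=\zeta_F^S(s)\prod_{p\mid l}(1-q^{-s})$.
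\end{para}

\begin{para}
Let $F_S=\prod_{v\in S}F_v$, and let $|x|$ be the product of the normalized absolute values, so that $|a|=\#(A/aA)$ for $0\neq a\in A$. For real $Y>0$, let $\un Y\in F_S^\times$ have components $Y^{1/[F:\Q]}$ at $S_\infty$ and $1$ at $S_f$. Then $|\un Y|=Y$.

The ring $A$ is discrete and cocompact in $F_S$, and dense in $\prod_{v\in S_f}F_v$. The group $A^\times$ is discrete and cocompact in $\{|x|=1\}$. We fix an additive character $e$ of $F_S$ for which $A$ is its own annihilator, give $F_S/A$ volume $1$, and put $\widehat\phi(y)=\int_{F_S}\phi(x)e(-xy)\,dx$.

A \emph{box} is a product of closed discs centered at $0$ in the fields $F_v$, $v\in S$. For a box $U$, and for all $x\in F_S$ and $y\in F_S^\times$,
\begin{equation}\label{eq:count}
\#\big(A\cap(x+U)\big)\ll_U1,\qquad \#\{a\in A\cap yU: a\ne0\}\ll_U|y|.
\end{equation}
For the second bound, multiply $y$ by a unit so that $y/\un{|y|}$ lies in a fixed compact subset of $F_S^\times$, and note that the set is empty unless $|y|\gg1$.
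\end{para}

\subsection{Character data}

\begin{para}
For $a,m\in A$ with $m\ne0$, let $\tleg am$ be the $r$-th power residue symbol. It is multiplicative in both entries, it depends only on $a\bmod m$ and on the ideal $(m)$, and it is zero unless $(a,m)=1$. The character $\tleg{\cdot}{p}$ has exact order $r$.

The \emph{class} of $x\in F_S^\times$ is its image in the finite group $\Cc=F_S^\times/(F_S^\times)^r$. It depends only on the components at $S_f$, since the archimedean places are complex. The reciprocity law \cite[Exercise 2]{CF} states that
\begin{equation}\label{eq:rec}
\leg am=\hs am\leg ma\qquad\text{for coprime nonzero }a,m\in A.
\end{equation}
Here $\hs\cdot\cdot$ is a bimultiplicative pairing on $\Cc$ (a product of Hilbert symbols) with $\hs x{-x}=1$. Since $-1$ is an $r$-th power in $F$, we have $\tleg{-1}m=1$ and $\hs xx=1$.
\end{para}

\begin{para}\label{par:FF}
For $0\ne a\in A$, let $\chi_a$ be the primitive Hecke character inducing $m\mapsto\tleg am$; it comes from the Kummer extension $F(a^{1/r})/F$. The part of its conductor prime to $S$ is $a_1$, and $\chi_a(p)=\tleg{a_0}p$ for all $p$. Its local components at $S$ depend only on the class of $a$.

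The characters $\chi_\ai$ are defined as follows \cite{FHL}. Fix a modulus $\ci$ supported on $S_f$ such that every $x\equiv1\pmod\ci$ has trivial class. Choose ideals $E=m_EA$ representing the ray class group modulo $\ci$, taken modulo $r$-th powers. Write $\ai=(x)E\mathfrak g^r$ with $x\equiv 1\pmod\ci$, and put $\chi_\ai=\tleg{xm_E}{\cdot}$.

By weak approximation, this quotient of the ray class group is $\Cc/A^\times$, so the classes of the $m_E$ form a set $\mathscr E$ of representatives for $\Cc/A^\times$. A unit $\nu$ of trivial class has $\tleg\nu\cdot=1$, by \eqref{eq:rec}. Hence the definition amounts to this: \emph{$\chi_\ai=\tleg a\cdot$ for every generator $a$ of $\ai A$ whose class lies in $\mathscr E$.}
\end{para}

\subsection{Test functions}

\begin{para}
A \emph{test function} on an open subset of $F_S^n$ is compactly supported, smooth in the archimedean variables, and locally constant in the others. A family of test functions is \emph{bounded} if its members have a common compact support and a common open group of nonarchimedean periods, and each archimedean derivative is uniformly bounded.

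Choose a test function on $\{|x|=1\}$ which is nonnegative, is supported on the classes in $\mathscr E$, and whose $A^\times$-translates have an everywhere positive sum. Divide it by that sum, and extend it to a function $\kappa$ on $F_S^\times$ invariant under all $\un Y$. Then $\sum_{\nu\in A^\times}\kappa(\nu x)=1$. For $V\in C_c^\infty(0,\infty)$, put $V^\sharp(x)=V(|x|)\kappa(x)$. For any function $\alpha$ on ideals,
\begin{equation}\label{eq:sharp}
\sum_{(a)}\alpha(aA)V\big(\tfrac{|a|}{Y}\big)=\sum_{a\in A}\alpha(aA)V^\sharp(a/\un Y).
\end{equation}
Taking $\alpha=1$ and letting $Y\to\infty$ shows that $\int_{F_S}V^\sharp=\widehat V(1)\Rc$, where $\widehat V$ is the Mellin transform.
\end{para}

\section{Preliminaries on Gauss sums and the residue symbol}

\subsection{Gauss sums}

\begin{para}
For $k,m\in A$ with $m\ne0$, put
\[
G(k,m)=\sum_{d\bmod m}\leg dm e\Big(\frac{kd}m\Big).
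\]
Then $G(0,m)=\varphi(m)$ if $(m)$ is the $r$-th power of an ideal, and $G(0,m)=0$ otherwise. Moreover,
\begin{equation}\label{eq:gauss}
G(tk,m)=\ov{\leg tm}G(k,m)\ \text{ if }(t,m)=1,\qquad |G(k,m)|\le|m|^{1/2}|(k,m)|^{1/2}.
\end{equation}
By the Chinese remainder theorem, it suffices to check the inequality for $m=p^j$. The sum then vanishes unless $p^{j-1}\mid k$. It is at most $q^{j-1/2}$ in absolute value if $p^{j-1}\,\|\,k$, and at most $q^j$ if $p^j\mid k$.

Similarly, let $\rho$ be a character modulo a square-free $l$, of conductor $c$, and put $\tau_\rho(k)=\sum_{h\bmod l}\rho(h)e(kh/l)$. Factoring it into Gauss and Ramanujan sums to prime moduli gives
\begin{equation}\label{eq:tau}
\tau_\rho(k)=0\ \text{ unless }(k,c)=1,\qquad|\tau_\rho(k)|\le|c|^{1/2}|(k,l)|.
\end{equation}
\end{para}

\subsection{A symbol on pairs of vectors}

\begin{para}
Let $\vv=(m,d)$ and $\ww=(n,d')$ be primitive vectors in $A^2$, and put $h=dn-d'm$. Completing $\ww$ to a basis, we see that $\vv\equiv\lambda\ww\pmod h$ for a unique $\lambda\in(A/hA)^\times$. Define
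\[
[\vv,\ww]=\leg\lambda h\ \text{ if }h\ne0,\qquad[\vv,\ww]=1\ \text{ if }h=0.
\]
This symbol is clearly invariant under the right action of $\SL_2(A)$ on pairs of vectors. The next lemma will be used both in the mean square bound and in the expansion of $Z(a,u)$.
\end{para}

\begin{lem}\label{lem:kubota}
Suppose that $mn\ne0$. If $h\ne0$, then
\[
\leg dm\ov{\leg{d'}n}=\hs mn\hs h{m/n}\,[\vv,\ww].
\]
If $m$ and $n$ have the same class, the left side equals $[\vv,\ww]$ for every value of $h$.
\end{lem}

\begin{proof}
Let $h\ne0$, and replace $(m,n)$ by $(m+td,n+td')$, where $t\in A$ is so close to $0$ at the places of $S_f$ that the classes of $m$ and $n$ are unchanged. This does not affect the right side. It does not affect the left side either: for $d\ne0$, the symbol $\tleg dm=\hs dm\tleg md$ depends only on the class of $m$ and on $m\bmod d$, and likewise for $\tleg{d'}n$.

Since $(m,d)=1$, the Chinese remainder theorem lets us also arrange that $m+td$ is prime to $h$. So we may assume $(m,h)=1$. Then $m$, $n$, $h$ are pairwise coprime, and
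\[
\leg hm=\leg dm\leg nm,\qquad\leg hn=\leg{d'}n\leg mn.
\]
Applying \eqref{eq:rec} three times, we obtain
\[
\leg dm\ov{\leg{d'}n}=\hs mn\leg hm\ov{\leg hn}=\hs mn\hs h{m/n}\leg mh\ov{\leg nh}.
\]
As $m\equiv\lambda n\pmod h$, this is the first assertion. It implies the second for $h\ne0$. If $h=0$, then $\vv=\lambda\ww$ for a unit $\lambda=m/n$ of trivial class, and the left side is $\tleg\lambda n=1$.
\end{proof}

\section{Twisted sums of Gauss sums}

\subsection{The mean square bound}

\begin{para}
Let $\psi$ be a character modulo $l\ne0$, let $K,M\in F_S^\times$, and let $\phi$ be a test function on $F_S^\times$. Put
\[
D(k)=\sum_{m\in A}\psi(m)G(k,m)\phi(m/M).
\]
Let $\|\phi\|$ be the supremum of the absolute values of the archimedean derivatives of $\phi$ of order at most $2[F:\Q]$. In this section, implied constants may also depend on a box $U$, on a compact set containing the support of $\phi$, and on an open group of its periods. They do not depend on $l$, $\psi$, $K$ or $M$.
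\end{para}

\begin{prop}\label{prop:ms}
If $|K|\ge|l|$, then
\[
\sum_{k\in A\cap KU}|D(k)|^2\ll\|\phi\|^2\,|KM^2|\big(1+|M^2/K|^{1/r}\big).
\]
\end{prop}

\begin{proof}
We may assume that $\phi$ is supported on a single class and that $\|\phi\|\le1$. Fix a test function $\phi_0$ on $F_S$ with $|\widehat\phi_0|\ge1$ on $U$, and put
\[
\eta_0(x,y)=\phi(x)\phi_0(y/x),\qquad T=\begin{pmatrix}1/M&0\\0&K/M\end{pmatrix},\qquad Q=M^2/K.
\]
The group $\Gc=\SL_2(F_S)=\Gc_\infty\times\Gc_f$ acts on row vectors. Fix a compact neighborhood $\Uc=\Uc_\infty\times\Uc_f$ of $1$ in $\Gc$, where $\Uc_f$ is an open subgroup of $\Gc_f$ fixing $\eta_0$. Call a test function $\eta$ on $F_S^2$ \emph{admissible} if it is $O(1)$, is fixed by $\Uc_f$, and is supported in the support of $\eta_0$.

Write $\nn(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\nn^-(y)=\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$, and let $\Gamma=\{\gamma\in\SL_2(A):l\mid\gamma_{21}\}$. The orbit $\Vc=(1,0)\Gamma$ consists of the primitive vectors $(m,d)$ with $(m,l)=1$, and the stabilizer of $(1,0)$ is $\nn^-(lA)$. For admissible $\eta$ and $g\in\Gc$, define the finite sums
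\begin{align*}
E_\eta(g)&=\sum_{\vv=(m,d)\in\Vc,\ m\ne0}\psi(m)\leg dm\eta(\vv gT),\\
H_\eta(g)&=\sum_{\vv=(m,d)\in\Vc}\ \sum_{\ww=(n,d')\in\Vc}\psi(m)\ov{\psi(n)}\,[\vv,\ww]\,\eta(\vv gT)\ov{\eta(\ww gT)}.
\end{align*}

\smallskip\noindent\textbf{Step 1: positivity.}
An element $\gamma\in\Gamma$ multiplies both $m$ and $n$ by $\gamma_{11}$ modulo $l$. Hence $H_\eta$ is left $\Gamma$-invariant. Now suppose that
\[
g\in\nn(F_S)\cdot\big(\Gc_\infty\times T\Uc_fT^{-1}\big).
\]
If $\eta(\vv gT)\ne0$, then $m\neq 0$ and $m/M$ lies in the class supporting $\phi$. So Lemma~\ref{lem:kubota} gives $H_\eta(g)=|E_\eta(g)|^2$ for such $g$.

The group $\Gamma$ is dense in $\Gc_f$, because $A$ and $lA$ are dense in $\prod_{v\in S_f}F_v$ and unipotent matrices generate $\Gc_f$. Thus $\Gc=\Gamma\cdot(\Gc_\infty\times T\Uc_fT^{-1})$, and $H_\eta\ge0$ on all of $\Gc$.

\smallskip\noindent\textbf{Step 2: Fourier coefficients.}
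We have $\eta_0(\vv\nn(x)T)=\phi(m/M)\phi_0\big(K(x+d/m)\big)$. Therefore
\[
\int_{F_S/A}E_{\eta_0}(\nn(x))e(-kx)\,dx=|K|^{-1}\widehat\phi_0(k/K)D(k),
\]
and by Bessel's inequality the sum to be estimated is at most $|K|^2\int_{F_S/A}|E_{\eta_0}(\nn(x))|^2dx$.

The function $u\mapsto E_{\eta_0}(\nn(x)TuT^{-1})$ is right $\Uc_f$-invariant. By the Sobolev inequality on $\Uc_\infty$, which has real dimension $3[F:\Q]$, its value at $1$ is bounded by the $L^2(\Uc)$-norms of its left-invariant derivatives of order at most $2[F:\Q]$. Each such derivative has the same form, with $\eta_0$ replaced by an admissible $\eta$. Put $\Uc'=T\Uc T^{-1}$. Conjugation by $T$ preserves Haar measure, so Step 1 gives
\begin{equation}\label{eq:step2}
\sum_{k\in A\cap KU}|D(k)|^2\ll|K|^2\sup_\eta\int_{F_S/A}\int_{\Uc'}H_\eta(\nn(x)u)\,du\,dx.
\end{equation}

\smallskip\noindent\textbf{Step 3: from the horocycle to the quotient.}
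Let $\Nc(g)$ be the measure of the set $\{x\in F_S:g\in\nn(x)\Uc'\}$. The double integral in \eqref{eq:step2} equals
\[
\int_{\nn(A)\backslash\Gc}H_\eta(g)\Nc(g)\,dg=\int_{\Gamma\backslash\Gc}H_\eta(g)\sum_{\gamma\in\nn(A)\backslash\Gamma}\Nc(\gamma g)\,dg.
\]
For a fixed box $U_1$, we have
\[
\Uc'\,\Uc'^{-1}\subset\begin{pmatrix}U_1&K^{-1}U_1\\KU_1&U_1\end{pmatrix}.
\]
The upper right entry shows that $\Nc(g)\ll|K|^{-1}$. To count the nonzero terms of the sum over $\gamma$, we may assume that $g\in\nn(x)\Uc'$ for some $x$. If $\Nc(\gamma g)\ne0$, then $\gamma\nn(x)\in\nn(F_S)\Uc'\Uc'^{-1}$, so $\gamma_{21}\in KU_1$ and $\gamma_{21}x+\gamma_{22}\in U_1$. Since $l\mid\gamma_{21}$, \eqref{eq:count} leaves $O(1+|K/l|)=O(|K/l|)$ bottom rows. The bottom row determines the coset of $\gamma$. As $H_\eta\ge0$, we conclude that
\begin{equation}\label{eq:step3}
\sum_{k\in A\cap KU}|D(k)|^2\ll\frac{|K|^2}{|l|}\sup_\eta\int_{\Gamma\backslash\Gc}H_\eta(g)\,dg.
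\end{equation}

\smallskip\noindent\textbf{Step 4: unfolding.}
Unfolding the sum over $\vv$ gives
\[
\int_{\Gamma\backslash\Gc}H_\eta(g)\,dg=\int_{\nn^-(lA)\backslash\Gc}\eta\big((1,0)gT\big)\sum_{\ww=(n,h)\in\Vc}\ov{\psi(n)}\,[(1,0),\ww]\,\ov{\eta(\ww gT)}\,dg.
\]
The estimates below also show that this converges absolutely. Write the rows of $g$ as $\zz$ and $\zz'+y\zz$, where $\zz'$ is chosen in terms of $\zz$ with $\det(\zz,\zz')=1$. Haar measure is then $d\zz\,dy$. The condition $\eta(\zz T)\ne0$ confines $\zz$ to a set of measure $O(|\det T|^{-1})=O(|Q|)$. It also confines the first coordinate of $\zz T$ to a fixed compact subset of $F_S^\times$.

If $h=0$, then $n$ is a unit lying in a fixed compact subset of $F_S^\times$. There are $O(1)$ such terms. Since $F_S/lA$ has volume $|l|$, each contributes $O(|lQ|)$.

If $h\ne0$, then $[(1,0),\ww]=\ov{\tleg nh}$ and $\ww=(0,h)\nn^-(n/h)$. The orbits of $\nn^-(lA)$ on these vectors are the reduced residue classes $n\bmod lh$. Unfolding once more, and translating $g$ by $\nn^-(n/h)$, we find that the terms with this $h$ contribute
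\[
\Big(\sum_{n\bmod lh}\ov{\psi(n)\leg nh}\Big)\int_\Gc\eta\big((1,0)gT\big)\ov{\eta\big((0,h)gT\big)}\,dg.
\]
For fixed $\zz$, the variable $y$ is confined to a set of measure $O(|h|^{-1})$. So the integral is $O(|Q/h|)$, and the product is $O(|lQ|)$.

It remains to count the $h$ for which the product is nonzero. The two arguments of $\eta$ have determinant $h/Q$, so $h\in QU_2$ for a fixed box $U_2$. Also, $\psi\tleg\cdot h$ must be principal. This determines $\ord_p(h)\bmod r$ for every $p$, because $\tleg\cdot p$ has exact order $r$. Hence $h=\nu h^*x^r$, where $h^*\in A$ is fixed, $0\ne x\in A$, and $\nu$ runs over representatives of the finite group $A^\times/(A^\times)^r$. For each $\nu$, the condition $h\in QU_2$ confines $x$ to a set $y_\nu U_3$, with $U_3$ a fixed box and $|y_\nu|\ll|Q/h^*|^{1/r}$. By \eqref{eq:count} there are $O(|Q|^{1/r})$ values of $h$.

Thus $\int_{\Gamma\backslash\Gc}H_\eta\ll|lQ|(1+|Q|^{1/r})$, and the proposition follows from \eqref{eq:step3}.
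\end{proof}

\subsection{A bound in all ranges}

\begin{cor}\label{cor:ms}
For all $K,M\in F_S^\times$, we have
\[
\sum_{0\ne k\in A\cap KU}|D(k)|^2\ll\|\phi\|^2\,|K|\,|M|^{7/3}\big(1+|l/K|\big)^{2/3}\big(1+|M/K|\big)^{1/3}.
\]
\end{cor}

\begin{proof}
Assume $\|\phi\|\le1$, and put $\Delta=1+|l/K|$. Apply Proposition~\ref{prop:ms} with $\un\Delta K$ in place of $K$. Since $r\ge3$, it bounds the sum by
\[
|KM^2|\big(\Delta+\Delta^{2/3}|M^2/K|^{1/3}\big).
\]
On the other hand, \eqref{eq:gauss} and \eqref{eq:count} give $D(k)\ll|M|^{3/2}\sum_{t\mid k}|t|^{-1/2}$. So the sum is also
\[
\ll|KM^3|\sum_{(t),(t')}|tt'|^{-1/2}\,|\operatorname{lcm}(t,t')|^{-1}\ll|KM^2|\cdot|M|.
\]
Take the smaller of the two bounds, and use $\min(\Delta,|M|)\le\Delta^{2/3}|M|^{1/3}$.
\end{proof}

\section{The Dirichlet series associated with the second moment}

\subsection{Euler product and functional equation}

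\begin{para}
Let $0\ne a\in A$. For a prime $p$, put $k=\ord_p(a)$ and $\xi_p=\chi_a(p)$, so that $\xi_p=0$ exactly when $r\nmid k$. Define
\begin{align*}
\Lc_p(a,u)&=(1-\xi_pq^{-1/2-u})^{-1}(1-\ov\xi_pq^{-1/2-u})^{-1},\\
Z_p(a,u)&=\sum_{0\le j<k}q^{-2ju}+\one_{r\mid k}\,\varphi(p^k)q^{-k-2ku}\Lc_p(a,u).
\end{align*}
Let $Z(a,u)=\prod_pZ_p(a,u)$, and let $Z^{(l)}(a,u)$ be the same product over $p\nmid l$. For $k\le1$ we have $Z_p=\Lc_p$. So these products differ from $L^S(\frac12+u,\chi_a)L^S(\frac12+u,\ov\chi_a)$ in finitely many factors, and they continue meromorphically. All of these factors are positive at $u=0$, so
\begin{equation}\label{eq:positive}
Z(a,0)\ge0,\qquad Z(a,0)=|L^S(\tfrac12,\chi_a)|^2\ \text{ if $a$ is square-free.}
\end{equation}
\end{para}

\begin{para}
We recall Hecke's theorem \cite[Ch. VII, \S8]{N}. Let $D_F$ be the discriminant of $F$, and let $\chi$ be primitive of finite order and conductor $\mathfrak q$. Then
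\[
\Lambda(s,\chi)=(|D_F||\mathfrak q|)^{s/2}\big((2\pi)^{-s}\Gamma(s)\big)^{[F:\Q]/2}L(s,\chi)
\]
satisfies $\Lambda(s,\chi)=w(\chi)\Lambda(1-s,\ov\chi)$, with $w(\chi)w(\ov\chi)=1$. The function $s(s-1)\Lambda(s,\chi)$ is entire and decays exponentially in vertical strips.

Let $\mathfrak q_S$ be the $S_f$-part of the conductor of $\chi_a$. Let $\gamma_S(a,u)$ be the constant multiple of
\[
(1-4u^2)^2(|D_F||\mathfrak q_S|)^u\big((2\pi)^{-u}\Gamma(\tfrac12+u)\big)^{[F:\Q]}\prod_{v\in S_f}L_v(\tfrac12+u,\chi_a)L_v(\tfrac12+u,\ov\chi_a)
\]
for which $\gamma_S(a,0)=1$. It depends only on the class of $a$, so it is defined for all $a\in F_S^\times$. In the strip $-\frac14\le\Re u\le2$ it is holomorphic and decays exponentially.
\end{para}

\begin{lem}\label{lem:even}
Let $a=fh\ne0$ with $f,h\in A$, and let $l$ be prime to $h$ and divisible by $\rad f$. Then
\[
\Xi(u)=|f_1h|^u\gamma_S(a,u)Z^{(l)}(a,u)\prod_{p\mid l}\Lc_p(a,u)
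\]
is entire and even, and it decays exponentially in vertical strips.
\end{lem}

\begin{proof}
By Hecke's theorem, $|a_1|^u\gamma_S(a,u)L^S(\frac12+u,\chi_a)L^S(\frac12+u,\ov\chi_a)$ has these properties. The function $\Xi$ is obtained from it by multiplying by one factor for each $p^k\,\|\,h$. Put $s_k=(q^{ku}-q^{-ku})/(q^u-q^{-u})$. The factor is $q^{(k-1)u}Z_p=s_k$ if $r\nmid k$, and
\[
q^{ku}Z_p/\Lc_p=s_{k+1}+q^{-1}s_{k-1}-(\xi_p+\ov\xi_p)q^{-1/2}s_k
\]
if $r\mid k$. Each $s_k$ is a Laurent polynomial in $q^u$ which is even in $u$.
\end{proof}

\subsection{Dirichlet coefficients}

\begin{para}
For $h,m,n\in A$ with $mn\ne0$, put
\begin{equation}\label{eq:C}
C_h(m,n)=\ov{\hs mn}\sum_{\substack{d\bmod m,\ d'\bmod n\\dn-d'm\equiv h\bmod mn}}\leg dm\ov{\leg{d'}n}.
\end{equation}
\end{para}

\begin{lem}\label{lem:series}
Let $f,h,l$ be as in Lemma~\ref{lem:even}. Then $C_h(m,n)$ depends only on the ideals $(m)$ and $(n)$, and $|C_h(m,n)|\le|h|$. For $\Re u>\frac12$,
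\[
Z^{(l)}(fh,u)=\zeta^{(l)}(1+2u)\sum_{\substack{(m),(n)\\(mn,l)=1}}\leg fm\ov{\leg fn}\frac{C_h(m,n)}{|mn|^{1/2+u}}.
\]
\end{lem}

\begin{proof}
The nonzero terms in \eqref{eq:C} correspond to the solutions $(d,d')\in A^2$ of $dn-d'm=h$ with $(m,d)=(n,d')=1$, taken modulo multiples of the vector $(m,n)$. For $\lambda\in(A/hA)^\times$, let
\[
\Lambda_\lambda=\{(x,y)\in A^2:x\equiv\lambda y\bmod h\},
\]
a lattice of determinant $h$. A solution determines a unique $\lambda$ with $(m,d)\equiv\lambda(n,d')\pmod h$, and then $(m,n)$, $(d,d')$ is a basis of $\Lambda_\lambda$. Conversely, suppose that $(m,n)$ is a primitive vector of $\Lambda_\lambda$. It can be completed to a basis by a vector $(d,d')$ with $dn-d'm=h$, unique modulo multiples of $(m,n)$. Both coordinate projections of $\Lambda_\lambda$ are onto, so $(m,d)=(n,d')=1$. Hence Lemma~\ref{lem:kubota} gives
\[
C_h(m,n)=\hs h{m/n}\sum_{\lambda:\ (m,n)\text{ primitive in }\Lambda_\lambda}\leg\lambda h.
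\]
In particular $|C_h(m,n)|\le|h|$. Every nonzero vector of $\Lambda_\lambda$ is a multiple of a primitive one, uniquely up to units. Therefore
\begin{equation}\label{eq:lambda}
\sum_{t\mid m,\ t\mid n}C_h(m/t,n/t)=\hs h{m/n}\sum_{\substack{\lambda\in(A/hA)^\times\\m\equiv\lambda n\bmod h}}\leg\lambda h.
\end{equation}

The last sum factors over $p^k\,\|\,h$. Put
\[
\delta_p(m,n)=\begin{cases}
q^j&\text{if }\ord_p(m)=\ord_p(n)=j<k,\\
\one_{r\mid k}\,\varphi(p^k)&\text{if }p^k\mid m\text{ and }p^k\mid n,\\
0&\text{otherwise.}
\end{cases}
\]
The factor at $p$ is $\delta_p(m,n)$, multiplied in the first case by $\tleg{m/n}p^k$. If no factor vanishes, then $m/n=m'/n'$ with $m'n'$ prime to $h_0$, and by \eqref{eq:rec} the roots of unity combine to
\[
\hs{h_0}{m'/n'}\leg{m'}{h_0}\ov{\leg{n'}{h_0}}=\chi_h(m')\ov{\chi_h(n')}.
\]
Thus \eqref{eq:lambda} equals $\chi_h(m/n)\prod_{p\mid h}\delta_p(m,n)$. This depends only on $(m)$ and $(n)$, and by M\"obius inversion so does $C_h(m,n)$.

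Finally, multiply \eqref{eq:lambda} by $\tleg fm\ov{\tleg fn}|mn|^{-1/2-u}$ and sum over ideals $(m)$, $(n)$ prime to $l$. The left side gives the right side of the lemma. The right side gives an Euler product, and the first two cases in the definition of $\delta_p$ give the two parts of $Z_p(fh,u)$.
\end{proof}

\subsection{Poisson summation}

\begin{para}\label{par:Sigma}
Let $l$ be square-free and divisible by $\rad f$, and let $\rho$ be a character modulo $l$ of conductor $c$. For $B,M,N\in F_S^\times$ and a test function $\Phi$ on $(F_S^\times)^3$, put
\[
\Sigma=\sum_{\substack{h,m,n\in A\\(mn,l)=1}}\rho(h)\leg fm\ov{\leg fn}C_h(m,n)\,\Phi\Big(\frac hB,\frac mM,\frac nN\Big).
\]
Put $\Sigma_0=0$ if $\rho$ is not principal. If $\rho$ is principal, put
\[
\Sigma_0=|B|\frac{\varphi(l)}{|l|}\sum_{m,n}\frac{\varphi(m)\varphi(n)}{|mn|}\int_{F_S}\Phi\Big(z,\frac mM,\frac nN\Big)dz,
\]
summed over the $m,n\in A$ which are prime to $l$ and generate $r$-th powers of ideals.
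\end{para}

\begin{prop}\label{prop:poisson}
Uniformly for $\Phi$ in a bounded family, we have
\[
\Sigma-\Sigma_0\ll|l|^\eps|c|^{1/2}|MN|^{1/2}\big(|MN|+|lB/c|\big)^{2/3}\big(1+|B/c|\big)^{1/6}.
\]
\end{prop}

\begin{proof}
The function $h\mapsto\rho(h)C_h(m,n)$ has period $lmn$. By \eqref{eq:C} and the Chinese remainder theorem,
\[
\sum_{h\bmod lmn}\rho(h)C_h(m,n)e\Big(\frac{kh}{lmn}\Big)=\ov{\hs mn}\rho(mn)\leg lm\ov{\leg ln}\tau_\rho(k)G(k,m)\ov{G(k,n)}.
\]
Poisson summation in $h$ replaces the sum over $h$ by the sum over $k\in A$ of this expression times
\[
\frac{|B|}{|lmn|}\widehat\Phi\Big(\frac{kB}{lmn},\frac mM,\frac nN\Big),
\]
where the Fourier transform is taken in the first variable. The term $k=0$ gives $\Sigma_0$. Indeed, if $(m)$ and $(n)$ are $r$-th powers, then $m$ and $n$ have the classes of units, and $\hs mn=1$ by \eqref{eq:rec}.

For $k\ne0$, put $t=l/(k,l)$ and $k=k'l/t$. By \eqref{eq:tau}, only those $t$ with $c\mid t\mid l$ occur, and $|\tau_\rho(k)|\le|c|^{1/2}|l/t|$. By \eqref{eq:gauss} and \eqref{eq:rec},
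\[
\leg{fl}mG(k,m)=\hs{ft}m\leg m{ft}G(k',m),
\]
and similarly for $n$. Put $K=tMN/B$. The terms with a given $t$ contribute at most
\begin{equation}\label{eq:dual}
\frac{|c|^{1/2}}{|K|}\sum_{0\ne k'\in A}\bigg|\sum_{m,n\in A}\psi_1(m)G(k',m)\ov{\psi_2(n)G(k',n)}\,\Psi\Big(\frac{k'}K,\frac mM,\frac nN\Big)\bigg|.
\end{equation}
Here $\psi_1=\rho\tleg\cdot{ft}$ and $\psi_2=\ov\rho\tleg\cdot{ft}$ are characters modulo $l$, and
\[
\Psi(z,x,y)=\hs{ft}{Mx/Ny}\,\ov{\hs{Mx}{Ny}}\,|xy|^{-1}\,\widehat\Phi\Big(\frac z{xy},x,y\Big).
\]

Since $\Cc$ is finite, the functions $\Psi$ form a bounded set of Schwartz--Bruhat functions. Their support in $x$ and in $y$ lies in a fixed compact subset of $F_S^\times$. Take a test function $\phi$ on $F_S^\times$ equal to $1$ on that set, and put $\phi_\alpha(x)=\phi(x)e(\alpha x)$. Fourier inversion in $x$ and $y$ gives
\[
\Psi(z,x,y)=\iint\widetilde\Psi(z,\alpha,\beta)\,\phi_\alpha(x)\ov{\phi_\beta(y)}\,d\alpha\,d\beta.
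\]
The function $\widetilde\Psi$ has fixed compact support in the nonarchimedean variables and decays rapidly in the archimedean ones, while $\|\phi_\alpha\|$ grows polynomially in $\alpha$.

Fix a large box $U$, and first take the terms of \eqref{eq:dual} with $k'\in KU$. There are none unless $|K|,|M|,|N|\gg1$, and in that case $(1+|M/K|)(1+|N/K|)\ll1+|MN/K|$. By the Cauchy--Schwarz inequality and Corollary~\ref{cor:ms}, these terms contribute
\[
\ll|c|^{1/2}|MN|^{7/6}\big(1+|l/K|\big)^{2/3}\big(1+|MN/K|\big)^{1/6}.
\]
For $j\ge1$, the terms with $k'\in\un{2^j}KU\setminus\un{2^{j-1}}KU$ are treated in the same way, with $\un{2^j}K$ in place of $K$. This increases the bound by a factor of at most $2^j$, while the decay of $\widetilde\Psi$ in $z$ saves $4^{-j}$. So the same bound holds for all of \eqref{eq:dual}. To conclude, use $|MN/K|=|B/t|\le|B/c|$ and sum over $t\mid l$.
\end{proof}

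\section{Sieving}

\subsection{Decomposition by the square-full part}

\begin{para}
Let $b$ generate $\bi A$, so that $b_1=\rad b$. Let $\Mc(b)$ be the sum in Theorem~\ref{thm:B}. By \S\ref{par:FF}, \eqref{eq:sharp} and \eqref{eq:positive},
\[
\Mc(b)=\sum_{a\in A}\mu^2(a)Z(a,0)\leg abW^\sharp(a/\un X).
\]
We have $\mu^2(a)=\sum(-1)^{\omega(f)}$, summed over the square-full divisors $f$ of $a$ with $(f,a/f)=1$, including $f=1$. Therefore
\begin{equation}\label{eq:sieve}
\Mc(b)=\sum_{\substack{(f)\text{ square-full}\\(f,b)=1,\ |f|\le2X}}(-1)^{\omega(f)}\Mc_f(b),
\end{equation}
where, with $l=\rad(fb)$ and $B=\un X/f$,
\[
\Mc_f(b)=\sum_{\substack{h\in A\\(h,l)=1}}Z(fh,0)\leg{fh}bW^\sharp(h/B).
\]
We keep this notation for the rest of the paper.
\end{para}

\subsection{The approximate functional equation}

\begin{para}
Let $a=fh$ with $(h,l)=1$. Since $\Xi$ is even, $\Xi(0)=\frac1{\pi i}\int_{(2)}\Xi(u)\frac{du}u$. Multiplying by a constant, we get
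\begin{equation}\label{eq:afe}
Z(a,0)\leg ab=\frac1{\pi i}\int_{(2)}\Theta(h,u)\,|f_1h|^u\gamma_S(a,u)Z^{(l)}(a,u)\frac{du}u,
\end{equation}
where
\[
\Theta(h,u)=\prod_{p\mid f}\frac{Z_p(a,0)}{\Lc_p(a,0)}\Lc_p(a,u)\prod_{p^j\|b}\xi_p^j\,\Lc_p(a,u).
\]
The factor at $p\mid f_1$ is the constant $\ord_p(f)$. At each other $p\mid l$, the factor depends on $h$ only through $\xi_p=\tleg{f_0}p\tleg hp$. Expanding each of these factors in the characters of $\mu_r$, we obtain
\begin{equation}\label{eq:theta}
\one_{(h,l)=1}\Theta(h,u)=\sum_\rho\theta_\rho(u)\rho(h).
\end{equation}
The sum runs over at most $r^{\omega(l)}$ characters $\rho$ modulo $l$, whose conductors $c$ divide $l/f_1$.

For $\Re u\ge-\frac14$, the factor at $p$ is holomorphic and $O(1+\ord_p f)$. Hence $\theta_\rho(u)$ is holomorphic there, and $\theta_\rho(u)\ll|fb_1|^\eps$. For $p^j\,\|\,b$ and $\Re u\ge0$, the mean of $\xi_p^j\Lc_p(a,u)$ over $\xi_p\in\mu_r$ is $O(q^{-1/2})$, because $0<j<r$. We gain this factor at every $p\mid b$ with $p\nmid c$, so
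\begin{equation}\label{eq:thetabound}
\theta_\rho(u)\ll|fb_1|^\eps\min\big(1,|c/b_1|^{1/2}\big)\qquad(\Re u\ge0).
\end{equation}
\end{para}

\subsection{The sum for a fixed square-full part}

\begin{para}
Let $\theta_0$ be the coefficient of the principal character in \eqref{eq:theta}. Define
\begin{gather*}
J_f(u)=\theta_0(u)\frac{\varphi(l)}{|l|}\,\zeta^{(l)}(1+2u)\frac{\zeta^{(l)}(\frac r2+ru)^2}{\zeta^{(l)}(\frac r2+ru+1)^2}\int_{F_S}W^\sharp(z)\gamma_S(z,u)|z|^u\,dz,\\
\Ic_f=\frac{|B|}{\pi i}\int_{(2)}|f_1B|^uJ_f(u)\frac{du}u.
\end{gather*}
\end{para}

\begin{prop}\label{prop:fixedf}
If $|B|\ge|b_1|/2$, then
\[
\Mc_f(b)=\Ic_f+O\big((X|b_1|)^\eps\,|\rad f|^{2/3}|b_1|^{1/3}|B|^{5/6}\big).
\]
\end{prop}

\begin{proof}
Fix $V\in C_c^\infty(\frac12,2)$ with $\sum_MV(t/M)=1$ for $t\ge1$, where $M$ runs over $1,2,4,\dots$. Insert \eqref{eq:afe}, \eqref{eq:theta} and Lemma~\ref{lem:series} into $\Mc_f(b)$. Then apply this partition of unity and \eqref{eq:sharp} to both $m$ and $n$. Since $h/B$ has the same class as $fh$, we get the absolutely convergent expression
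\[
\Mc_f(b)=\sum_\rho\sum_{M,N}\frac1{\pi i}\int_{(2)}\theta_\rho(u)\zeta^{(l)}(1+2u)\frac{|f_1B|^u}{(MN)^{1/2+u}}\,\Sigma\,\frac{du}u.
\]
Here $\Sigma$ is the sum of \S\ref{par:Sigma}, with scales $B$, $\un M$, $\un N$ and test function
\[
\Phi_u(z,x,y)=W^\sharp(z)\gamma_S(z,u)|z|^u\,V^\sharp(x)V^\sharp(y)|xy|^{-1/2-u}.
\]
The terms $\Sigma_0$ add up to $\Ic_f$, because
\[
\sum_{(m),\ (m,l)=1}\frac{\varphi(m^r)}{|m^r|}|m|^{-s}=\frac{\zeta^{(l)}(s)}{\zeta^{(l)}(s+1)}.
\]

For the terms $\Sigma-\Sigma_0$, move the line of integration to $\Re u=\eps$ when $MN\le|f_1B|$, and keep it at $\Re u=2$ otherwise. The functions $(1+|u|)^2\Phi_u$ form a bounded family for $0\le\Re u\le2$, so Proposition~\ref{prop:poisson} applies. Since $|f_1|\le|l/c|$, we have
\[
\sum_{M,N}\min\bigg\{\Big(\frac{|f_1B|}{MN}\Big)^\eps,\Big(\frac{|f_1B|}{MN}\Big)^2\bigg\}\big(MN+|lB/c|\big)^{2/3}\ll|f_1B|^\eps\,|lB/c|^{2/3}.
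\]
By \eqref{eq:thetabound}, each $\rho$ therefore contributes
\begin{multline*}
\ll(X|b_1|)^\eps\min\big(1,|c/b_1|^{1/2}\big)\,|lB|^{2/3}\big(|c|^{-1/6}+|B|^{1/6}|c|^{-1/3}\big)\\
\ll(X|b_1|)^\eps\,|lB|^{2/3}\big(|b_1|^{-1/6}+|B|^{1/6}|b_1|^{-1/3}\big).
\end{multline*}
The second term in the last bracket dominates, since $|B|\ge|b_1|/2$. As $|l|=|b_1||\rad f|$, the proposition follows.
\end{proof}

\section{Residues}

\subsection{The main term for a fixed square-full part}

\begin{para}
For every square-full $f$ prime to $b$, define $\alpha_f$ and $\beta_f$ by
\[
\alpha_f\log X+\beta_f=2\res_{u=0}\Big(\frac{X|f_1|}{|f|}\Big)^u\frac{J_f(u)}u.
\]
Since $r\ge3$, the function $J_f$ is holomorphic for $\Re u>-\frac16$, apart from a pole of order at most one at $u=0$. Away from this pole it is $O(|fb_1|^\eps(1+|u|)^{-2})$ in the strip $-\frac16+\eps\le\Re u\le2$. Hence $\alpha_f,\beta_f\ll|fb_1|^\eps$. Moving the line of integration to $\Re u=-\frac16+\eps$, we obtain, for $|f|\le 2X$,
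\begin{equation}\label{eq:If}
\Ic_f=|B|(\alpha_f\log X+\beta_f)+O\big((X|b_1|)^\eps|B|^{5/6}\big).
\end{equation}
\end{para}

\begin{para}
To compute $\alpha_f$, write $y=q^{-1}$ and $z=q^{-r/2}$ at each prime $p$. Since $\gamma_S(\cdot,0)=1$ and $\int W^\sharp=\widehat W(1)\Rc$, we have
\begin{equation}\label{eq:alpha}
\alpha_f=\widehat W(1)\Rc^2\,\theta_0(0)\prod_{p\mid l}(1-y)^2\prod_{p\nmid l}\Big(\frac{1-yz}{1-z}\Big)^2.
\end{equation}
The number $\theta_0(0)$ is the product of the means, over $\xi_p\in\mu_r$, of the local factors of $\Theta(h,0)$. For $\xi\in\mu_r$ we have $|1-\xi q^{-1/2}|^{-2}=(1-y)^{-1}\sum_{i\in\mathbf Z}q^{-|i|/2}\xi^i$. Hence, for $0\le j<r$,
\[
\frac1r\sum_{\xi\in\mu_r}\frac{\xi^j}{|1-\xi q^{-1/2}|^2}=\frac{q^{-j/2}+q^{-(r-j)/2}}{(1-y)(1-z)}.
\]
This is the factor of $\theta_0(0)$ at $p^j\,\|\,b$. The case $j=0$ shows that the factor at $p^k\,\|\,f$ is $k+\one_{r\mid k}\frac{1+z}{1-z}$.
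\end{para}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{para}
We claim that every term of \eqref{eq:sieve} satisfies
\begin{equation}\label{eq:final}
\Mc_f(b)=|B|(\alpha_f\log X+\beta_f)+O\big((X|b_1|)^\eps\,|\rad f|^{2/3}|b_1|^{1/3}|B|^{5/6}\big).
\end{equation}
For $|B|\ge|b_1|/2$, this follows from Proposition~\ref{prop:fixedf} and \eqref{eq:If}. As $|B|=X/|f|\ge\frac12$, that covers all terms when $b=1$. If $|B|<|b_1|/2$, then the positivity in \eqref{eq:positive} and the case $b=1$ give
\[
|\Mc_f(b)|\le\Mc_f(1)\ll X^\eps\big(|B|+|\rad f|^{2/3}|B|^{5/6}\big).
\]
Since $|B|\le|b_1|^{1/6}|B|^{5/6}$, both $\Mc_f(b)$ and the main term of \eqref{eq:final} are then within its error term. This proves the claim.

Now sum \eqref{eq:final} over $f$. The error terms add up to $O(X^{5/6+\eps}|b_1|^{1/3+\eps})$, because
\[
\sum_{\substack{(f)\text{ square-full}\\|f|\le2X}}\frac{|\rad f|^{2/3}}{|f|^{5/6}}\le\prod_{|p|\le2X}\big(1+q^{-1}+O(q^{-11/6})\big)\ll\log X.
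\]
There are $O(Y^{1/2})$ square-full ideals of norm at most $Y$. So extending the sum of the main terms to all $f$ costs $O(X^{1/2+\eps}|b_1|^\eps)$. This proves the asymptotic formula of Theorem~\ref{thm:B}, with
\begin{equation}\label{eq:R}
R_{W,\bi}(x)=\sum_{\substack{(f)\text{ square-full}\\(f,b)=1}}\frac{(-1)^{\omega(f)}}{|f|}(\alpha_fx+\beta_f).
\end{equation}
\end{para}

\begin{para}
By \eqref{eq:alpha}, the leading coefficient of \eqref{eq:R} is $\widehat W(1)\Rc^2$ times an Euler product. Using $y^r=z^2$, we find that its factor at $p\nmid b$ is
\begin{align*}
&\Big(\frac{1-yz}{1-z}\Big)^2-(1-y)^2\sum_{k\ge2}y^k\Big(k+\one_{r\mid k}\frac{1+z}{1-z}\Big)\\
&\qquad=\frac{(1-yz)^2-(1-y)^2z^2}{(1-z)^2}-y+y(1-y)^2\\
&\qquad=\frac{1-y}{1-z}\big(1+z+y(1-y)(1-z)\big)=\frac{1-y}{1-z}P_r\big(q^{-1/2}\big).
\end{align*}
Its factor at $p^j\,\|\,b$ is $\frac{1-y}{1-z}\big(q^{-j/2}+q^{-(r-j)/2}\big)$. Since $\prod_p(1-z)^{-1}=\zeta_F^S(r/2)$, the leading coefficient is the one stated in Theorem~\ref{thm:B}. Taking $\bi=(1)$ gives Theorem~\ref{thm:A}. \qed
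\end{para}

\begin{thebibliography}{DFDS24}

\bibitem[BB06]{BB06}
B.~Brubaker and D.~Bump, \emph{On Kubota's Dirichlet series}, J. Reine Angew. Math. \textbf{598} (2006), 159--184.

\bibitem[BGL14]{BGL}
V.~Blomer, L.~Goldmakher and B.~Louvel, \emph{$L$-functions with $n$-th order twists}, Int. Math. Res. Not. (2014), no.~7, 1925--1955.

\bibitem[CF67]{CF}
J.~W.~S. Cassels and A.~Fr\"ohlich (eds.), \emph{Algebraic Number Theory}, Academic Press, 1967.

\bibitem[CFD26]{CFD}
C.~Castillo, A.~de~Faveri and A.~Dunn, \emph{Non-vanishing for quartic Hecke $L$-functions and ranks of elliptic curves}, arXiv:2604.01316.

\bibitem[dF26]{dF}
A.~de~Faveri, \emph{Optimal large sieve for fixed order characters}, arXiv:2610.04045.

\bibitem[DFDS24]{DFDS}
C.~David, A.~de~Faveri, A.~Dunn and J.~Stucky, \emph{Non-vanishing for cubic Hecke $L$-functions}, arXiv:2410.03048.

\bibitem[Dia04]{Di04}
A.~Diaconu, \emph{Mean square values of Hecke $L$-series formed with $r$-th order characters}, Invent. Math. \textbf{157} (2004), 635--684.

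\bibitem[DIPP26]{DIPP}
A.~Diaconu, B.~Ion, V.~Pa\c sol and A.~A. Popa, \emph{On the second moment and non-vanishing of central values of Hecke $L$-functions of $r$-th order characters}, arXiv:2607.27131.

\bibitem[DW21]{DW}
A.~Diaconu and I.~Whitehead, \emph{On the third moment of $L(1/2,\chi_d)$ II: the number field case}, J. Eur. Math. Soc. \textbf{23} (2021), 2051--2070.

\bibitem[FDH26]{FDH}
A.~de~Faveri, A.~Dunn and J.~Hoffstein, \emph{Non-orthogonality of the cubic and quartic large sieves via Rankin--Selberg}, arXiv:2607.07911.

\bibitem[FHL03]{FHL}
S.~Friedberg, J.~Hoffstein and D.~Lieman, \emph{Double Dirichlet series and the $n$-th order twists of Hecke $L$-series}, Math. Ann. \textbf{327} (2003), 315--338.

\bibitem[Hon26]{Hong}
Z.~Hong, \emph{A secondary term in the first moment of primitive cubic Dirichlet $L$-functions}, arXiv:2611.01451.

\bibitem[Iwa02]{Iw}
H.~Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Grad. Stud. Math. \textbf{53}, Amer. Math. Soc., 2002.

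\bibitem[Kub66]{Kub}
T.~Kubota, \emph{Ein arithmetischer Satz \"uber eine Matrizengruppe}, J. Reine Angew. Math. \textbf{222} (1966), 55--57.

\bibitem[Neu99]{N}
J.~Neukirch, \emph{Algebraic Number Theory}, Grundlehren Math. Wiss. \textbf{322}, Springer, 1999.

\bibitem[Sch60]{Sch}
W.~M. Schmidt, \emph{A metrical theorem in geometry of numbers}, Trans. Amer. Math. Soc. \textbf{95} (1960), 516--529.

\bibitem[Sou00]{S00}
K.~Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=1/2$}, Ann. of Math. \textbf{152} (2000), 447--488.

\bibitem[You13]{Young}
M.~P. Young, \emph{The third moment of quadratic Dirichlet $L$-functions}, Selecta Math. (N.S.) \textbf{19} (2013), 509--543.

\end{thebibliography}

\end{document}
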